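\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{float}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\setlist[enumerate,1]{leftmargin=2em,label={\rm(\roman*)}}

\def\BI{\mathfrak{BI}}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[Irreducible $\BI$-modules by a dimension count]{Finite-dimensional irreducible modules of the Bannai--Ito algebra by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be an algebraically closed field of characteristic $0$. The universal Bannai--Ito algebra $\BI$ is the $\F$-algebra on generators $X,Y,Z$ in which
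$$
\{X,Y\}-Z,\qquad \{Y,Z\}-X,\qquad \{Z,X\}-Y
$$
are required to be central. Its finite-dimensional irreducible modules were classified by H.-W. Huang. We give a short self-contained proof of this classification that treats even and odd dimensions together. The isomorphisms, the irreducibility criteria and the completeness of the list are all derived from one inequality of Scott's type.
\end{abstract}

\maketitle

\section{Introduction}

The following conventions are in force throughout. The field $\F$ is algebraically closed of characteristic $0$. Algebras are associative $\F$-algebras with unit, and modules are nonzero and finite-dimensional. We write $[A,B]=AB-BA$ and $\{A,B\}=AB+BA$.

The Bannai--Ito algebras were used in \cite{TVZ} to describe the Bannai--Ito polynomials \cite{BannaiIto}. Our subject is their central extension $\BI$, defined in \S\ref{s:result}. The problem of describing their representations was raised in \cite[\S 11]{survey}. A list of irreducible modules was proposed in \cite{HWG}. Huang \cite{Huang} showed that it misses modules on which the generators are not diagonalizable, and he obtained the complete classification.

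The proof in \cite{Huang} follows the method of \cite{HuangAW}. A Poincar\'e--Birkhoff--Witt basis gives a universal property for an infinite-dimensional module. Irreducibility is decided by solving a two-variable recurrence for the entries of a triangular matrix, and the isomorphisms are constructed one at a time. Completeness is proved by building two bases from eigenvectors and solving a second recurrence. This is carried out for even dimensions; the similar proof for odd dimensions is omitted there.

We prove the whole classification without any of these steps. The algebra $\BI$ is generated by four elements $t_0,t_1,t_2,t_3$ whose sum is $-1$ and whose squares are central. On a module $V$ where these squares are scalars, the differences of the eigenvalue multiplicities of the $t_j$ form a nonzero vector $\sigma(V)\in\Z^4$. If $W$ is a second module with the same scalars, then comparing the ranks of two linear maps gives
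$$
\dim\Hom_{\BI}(V,W)+\dim\Hom_{\BI}(W,V)\geq \tfrac12\,\sigma(V)\cdot\sigma(W).
$$
For irreducible $V=W$ this leaves very few possibilities for $\sigma(V)$. For $\sigma(V)=\sigma(W)$ it shows that an irreducible module is determined by the squares and the traces of the $t_j$. The irreducibility criteria then follow by looking at a single composition factor.

The ingredients come from earlier work. The elements $t_j$ generate the additive DAHA of type $(C_1^\vee,C_1)$ \cite{Groenevelt}, which was identified with the Bannai--Ito algebra in \cite{GVZ}. Their actions on Huang's modules are listed in \cite[\S 3]{HuangDAHA}, and Table \ref{t:action} merges the two lists given there. The inequality is an additive form of Scott's lemma \cite{Scott}. Its use to produce isomorphisms is Katz's rigidity argument \cite{Katz,SV}, and \cite[Lemma 1]{CBfibres} is a version for preprojective algebras. The closest approach is that of Oblomkov and Stoica \cite{OS} to the multiplicative DAHA of rank $1$. They obtain the analogue of Lemma \ref{lem:shape} from the dimension of a variety of representations, and then invoke Crawley-Boevey's results on the Deligne--Simpson problem. In the present setting one could likewise invoke \cite[Theorem 1]{CBsum}, which rests on root systems and deformed preprojective algebras. The point of this paper is that the inequality alone suffices. No result from these references is assumed; we use only linear algebra and Schur's lemma.

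Here is the plan of the paper. In \S\ref{s:result} we state the classification as Theorems \ref{thm:even} and \ref{thm:odd}. In \S\ref{s:modules} we construct the modules. In \S\ref{s:inequality} we prove the inequality and apply it to isomorphism classes. In \S\ref{s:irr} we determine which of the modules are irreducible. In \S\ref{s:proof} we deduce the two theorems.

\section{Statement of results}\label{s:result}

The statements in this section are those of \cite[\S 2]{Huang}.

\begin{defn}
The {\it universal Bannai--Ito algebra} $\BI$ has generators $X,Y,Z$, subject to the requirement that
\begin{equation}\label{e:klm}
\kappa=\{X,Y\}-Z,\qquad \lambda=\{Y,Z\}-X,\qquad \mu=\{Z,X\}-Y
\end{equation}
be central.
\end{defn}

Since $Z=\{X,Y\}-\kappa$, a $\BI$-module is determined by the actions of $X,Y,\kappa$. Both families below have a basis $\{v_i\}_{i=0}^d$ on which
\begin{equation}\label{e:XY}
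\begin{aligned}
Xv_i&=(-1)^i\left(a-\tfrac d2+i\right)v_i+v_{i+1},\\
Yv_i&=(-1)^i\left(b-\tfrac d2+i\right)v_i+\varphi_i v_{i-1},
\end{aligned}
\end{equation}
where $v_{-1}=v_{d+1}=0$.

\begin{prop}\label{prop:E}
Let $d\geq1$ be odd and let $a,b,c\in\F$. There is a $\BI$-module $E_d(a,b,c)$ of dimension $d+1$ on which \eqref{e:XY} holds with
$$
\varphi_i=\begin{cases}
i(d-i+1)&\text{for even $i$},\\
c^2-\frac14(2a+2b-d+2i-1)^2&\text{for odd $i$},
\end{cases}
$$
and on which $\kappa,\lambda,\mu$ are respectively the scalars
$$
c^2-a^2-b^2+\tfrac{(d+1)^2}4,\qquad
a^2-b^2-c^2+\tfrac{(d+1)^2}4,\qquad
b^2-c^2-a^2+\tfrac{(d+1)^2}4.
$$
\end{prop}

Each $g=(\e,\e')\in\{\pm1\}^2$ gives an automorphism $u\mapsto u^g$ of $\BI$ with
$$
X^g=\e X,\qquad Y^g=\e'Y,\qquad Z^g=\e\e'Z.
$$
The {\it twist} $V^g$ of a $\BI$-module $V$ is the space $V$ with each $u\in\BI$ acting as $u^g$.

\begin{thm}\label{thm:even}
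Let $d\geq1$ be odd. Let $\mathbf{EP}_d$ consist of the triples $(a,b,c)\in\F^3$ such that none of
$$
a+b+c,\qquad -a+b+c,\qquad a-b+c,\qquad a+b-c
$$
lies in $\{\frac{d-1}2-i\mid i=0,2,\ldots,d-1\}$. The group $\{\pm1\}^3$ acts on $\mathbf{EP}_d$ by changing the signs of the coordinates. The assignment
$$
(g,(a,b,c))\mapsto E_d(a,b,c)^g
$$
induces a bijection from $\{\pm1\}^2\times(\mathbf{EP}_d/\{\pm1\}^3)$ onto the set of isomorphism classes of irreducible $\BI$-modules of dimension $d+1$.
\end{thm}

The corresponding statements for odd dimensions read as follows.

\begin{prop}\label{prop:O}
Let $d\geq0$ be even and let $a,b,c\in\F$. There is a $\BI$-module $O_d(a,b,c)$ of dimension $d+1$ on which \eqref{e:XY} holds with
$$
\varphi_i=\begin{cases}
\frac12\, i(d+1-2i-2a-2b-2c)&\text{for even $i$},\\[2pt]
\frac12(i-d-1)(d+1-2i-2a-2b+2c)&\text{for odd $i$},
\end{cases}
$$
and on which $\kappa,\lambda,\mu$ are respectively the scalars
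$$
2ab-c(d+1),\qquad 2bc-a(d+1),\qquad 2ca-b(d+1).
$$
\end{prop}

\begin{thm}\label{thm:odd}
Let $d\geq0$ be even. Let $\mathbf{OP}_d$ consist of the triples $(a,b,c)\in\F^3$ such that none of
$$
a+b+c,\qquad a-b-c,\qquad -a+b-c,\qquad -a-b+c
$$
lies in $\{\frac{d+1}2-i\mid i=2,4,\ldots,d\}$. The assignment $(a,b,c)\mapsto O_d(a,b,c)$ induces a bijection from $\mathbf{OP}_d$ onto the set of isomorphism classes of irreducible $\BI$-modules of dimension $d+1$.
\end{thm}

\section{Four generators and the $\BI$-module $M_n(k)$}\label{s:modules}

From now on $n=d+1$, and the index $j$ ranges over $0,1,2,3$. Set
\begin{alignat*}{2}
t_0&=\tfrac12(X+Y+Z)-\tfrac14,&\qquad t_1&=\tfrac12(X-Y-Z)-\tfrac14,\\
t_2&=\tfrac12(-X+Y-Z)-\tfrac14,& t_3&=\tfrac12(-X-Y+Z)-\tfrac14.
\end{alignat*}
These equations are equivalent to
\begin{gather}
t_0+t_1+t_2+t_3=-1,\label{e:sum}\\
X=t_0+t_1+\tfrac12,\qquad Y=t_0+t_2+\tfrac12,\qquad Z=t_0+t_3+\tfrac12.\label{e:XYZ}
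\end{gather}
In particular the $t_j$ generate $\BI$. The automorphisms $(1,-1)$, $(-1,1)$, $(-1,-1)$ permute the $t_j$ as $(01)(23)$, $(02)(13)$, $(03)(12)$, respectively. Thus $\{\pm1\}^2$ acts simply transitively on $\{t_0,t_1,t_2,t_3\}$.

\begin{lem}\label{lem:t}
\begin{enumerate}
\item Each $t_j^2$ is central in $\BI$.
\item Let $t_0,t_1,t_2,t_3$ be operators on a vector space, with sum $-1$ and with scalar squares. Then \eqref{e:XYZ} makes this space a $\BI$-module, on which
\begin{equation}\label{e:central}
\kappa=t_0^2-t_1^2-t_2^2+t_3^2,\quad
\lambda=t_0^2+t_1^2-t_2^2-t_3^2,\quad
\mu=t_0^2-t_1^2+t_2^2-t_3^2.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Let $X,Y,Z$ be elements of any algebra. Define $\kappa,\lambda,\mu$ by \eqref{e:klm}, and put $\Omega=X^2+Y^2+Z^2+\frac14$. For signs $\e,\e'$, expanding the square gives
\begin{equation}\label{e:square}
\left(\e X+\e'Y+\e\e'Z-\tfrac12\right)^2=\Omega+\e\lambda+\e'\mu+\e\e'\kappa.
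\end{equation}
The four left-hand sides are the elements $4t_j^2$.

(i): In $\BI$ we have $[X^2,Y]=[X,\{X,Y\}]=[X,Z]$ and $[Z^2,Y]=[Z,\{Y,Z\}]=[Z,X]$. Hence $\Omega$ commutes with $Y$, and by cyclic symmetry with $Z$ and $X$. Now apply \eqref{e:square}.

(ii): Solving the four equations \eqref{e:square} for $\kappa,\lambda,\mu$ gives \eqref{e:central}. So $\kappa,\lambda,\mu$ are scalars, and the defining relations of $\BI$ hold.
\end{proof}

\begin{defn}
Let $k=(k_0,k_1,k_2,k_3)\in\F^4$. A $\BI$-module has {\it type $k$} if each $t_j^2$ acts on it as $k_j^2$. For $n\geq 1$, we call $k$ {\it $n$-admissible} if
$$
2k_0=-n\quad\text{($n$ even)},\qquad\qquad k_0+k_1+k_2+k_3=-n\quad\text{($n$ odd)}.
$$
\end{defn}

Changing the signs of the $k_j$ does not change the modules of type $k$. By Lemma \ref{lem:t}(i) and Schur's lemma, every irreducible $\BI$-module has type $k$ for some $k$.

Let $k$ be $n$-admissible. For $i\geq0$ define
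\begin{equation}\label{e:pphi}
p_i=\begin{cases}k_0+i&\text{($i$ even)},\\ k_0+k_1+k_2+i&\text{($i$ odd)},\end{cases}
\qquad
\varphi_i=\begin{cases}k_0^2-p_i^2&\text{($i$ even)},\\ k_3^2-p_i^2&\text{($i$ odd)}.\end{cases}
\end{equation}
Let $M_n(k)$ be a vector space with basis $\{v_i\}_{i=0}^{n-1}$, and put $v_{-1}=v_n=0$. Define four operators on $M_n(k)$ by Table \ref{t:action}.

\begin{table}[H]
\centering
\extrarowheight=3pt
\begin{tabular}{c|ll}
&$i$ even&$i$ odd\\
\midrule[1pt]
$t_0v_i$&$p_iv_i+\varphi_iv_{i-1}$&$-p_{i+1}v_i+v_{i+1}$\\
$t_1v_i$&$k_1v_i+v_{i+1}-\varphi_iv_{i-1}$&$-k_1v_i$\\
$t_2v_i$&$k_2v_i$&$-k_2v_i-v_{i+1}+\varphi_iv_{i-1}$\\
$t_3v_i$&$-p_{i+1}v_i-v_{i+1}$&$p_iv_i-\varphi_iv_{i-1}$
\end{tabular}
\medskip
\caption{The action of $t_0,t_1,t_2,t_3$ on $M_n(k)$}\label{t:action}
\end{table}

\begin{prop}\label{prop:M}
Table \ref{t:action} makes $M_n(k)$ a $\BI$-module of type $k$. The traces of $t_0,t_1,t_2,t_3$ on it are
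\begin{equation}\label{e:traces}
(2k_0,0,0,0)\quad\text{\rm($n$ even)},\qquad\qquad (k_0,k_1,k_2,k_3)\quad\text{\rm($n$ odd)}.
\end{equation}
\end{prop}
\begin{proof}
Each column of the table sums to $-v_i$, because $p_{i+1}=p_i+1+(-1)^i(k_1+k_2)$. By Lemma \ref{lem:t}(ii) it remains to compute the squares and the traces.

The operator $t_1$ acts as $-k_1$ on the span of the $v_i$ with $i$ odd, and as $k_1$ on the quotient by this span. Hence $t_1^2=k_1^2$, and $\tr t_1$ is $0$ for even $n$ and $k_1$ for odd $n$. The same argument applies to $t_2$, which acts as $k_2$ on the span of the $v_i$ with $i$ even, and as $-k_2$ on the quotient.

The operators $t_0$ and $t_3$ are block diagonal. For $1\leq i\leq n-1$, the pair $v_{i-1},v_i$ carries the block
$$
\begin{pmatrix}-p_i&\varphi_i\\1&p_i\end{pmatrix}\text{ of $t_0$ if $i$ is even},
\qquad
\begin{pmatrix}-p_i&-\varphi_i\\-1&p_i\end{pmatrix}\text{ of $t_3$ if $i$ is odd}.
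$$
This block has trace $0$. Its square is the scalar $p_i^2+\varphi_i$, which is $k_0^2$ or $k_3^2$, respectively. Two blocks of size $1$ remain. The first is $t_0v_0=k_0v_0$. The second is at $v_{n-1}$ and has the entry $-p_n$; it belongs to $t_0$ for even $n$ and to $t_3$ for odd $n$. Admissibility says exactly that $-p_n=k_0$ in the former case and $-p_n=k_3$ in the latter.
\end{proof}

\begin{proof}[Proof of Propositions \ref{prop:E} and \ref{prop:O}]
Associate with $(a,b,c)\in\F^3$ the quadruple
\begin{equation}\label{e:k}
k=\begin{cases}
\left(-\frac n2,\,a,\,b,\,c\right)&\text{($n$ even)},\\[3pt]
\frac12(a+b+c,\ a-b-c,\ -a+b-c,\ -a-b+c)-\frac n4(1,1,1,1)&\text{($n$ odd)}.
\end{cases}
\end{equation}
In each case this is a bijection from $\F^3$ onto the set of $n$-admissible quadruples, with $k_0+k_1=a-\frac n2$ and $k_0+k_2=b-\frac n2$. Therefore \eqref{e:XYZ} and Table \ref{t:action} give \eqref{e:XY} on $M_n(k)$.

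For even $n$, formulas \eqref{e:pphi} and \eqref{e:central} are those of Proposition \ref{prop:E}. For odd $n$, formula \eqref{e:pphi} reads $\varphi_i=-i(2k_0+i)$ for even $i$ and $\varphi_i=(i-n)(2k_3+n-i)$ for odd $i$, in agreement with Proposition \ref{prop:O}. In this case \eqref{e:central} gives
$$
\kappa=(k_0^2-k_1^2)+(k_3^2-k_2^2)=(b+c)\left(a-\tfrac n2\right)+(b-c)\left(a+\tfrac n2\right)=2ab-cn,
$$
and the values of $\lambda,\mu$ follow by permuting $a,b,c$ cyclically. Thus $M_n(k)$ is $E_d(a,b,c)$ for even $n$ and $O_d(a,b,c)$ for odd $n$.
\end{proof}

\section{An inequality and the isomorphism class of an irreducible $\BI$-module}\label{s:inequality}

Fix $k\in\F^4$. For a $\BI$-module $V$ of type $k$, define $\sigma(V)=(\sigma_0(V),\ldots,\sigma_3(V))\in\Z^4$ by
$$
\sigma_j(V)=\dim\ker(t_j-k_j)-\dim\ker(t_j+k_j).
$$
If $k_j=0$ then $t_j$ is nilpotent on $V$ and $\sigma_j(V)=0$. If $k_j\neq0$ then $t_j$ is diagonalizable on $V$ and $\sigma_j(V)\equiv\dim V\pmod 2$. In both cases the trace of $t_j$ on $V$ is $k_j\sigma_j(V)$. Hence $\sigma(V)$ is determined by these traces, and it is the sum of the vectors $\sigma(U)$ over the composition factors $U$ of $V$. Taking the trace of \eqref{e:sum} gives
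\begin{equation}\label{e:dim}
\sum_j k_j\sigma_j(V)=-\dim V.
\end{equation}
Since $\F$ has characteristic $0$, it follows that $\sigma(V)\neq0$. A dot will denote the standard inner product on $\Z^4$.

\begin{prop}\label{prop:ineq}
If $V$ and $W$ are $\BI$-modules of type $k$, then
$$
\dim\Hom_{\BI}(V,W)+\dim\Hom_{\BI}(W,V)\geq\tfrac12\,\sigma(V)\cdot\sigma(W).
$$
\end{prop}
\begin{proof}
Let $H=\Hom_\F(V,W)$ and $N=\dim H$. Define $D_j:H\to H$ by $D_jf=t_jf-ft_j$. We first show that
\begin{equation}\label{e:rank}
\rank D_j\leq\tfrac12\bigl(N-\sigma_j(V)\sigma_j(W)\bigr).
\end{equation}
Suppose that $k_j\neq0$. Let the eigenvalues $k_j,-k_j$ of $t_j$ have multiplicities $r,s$ on $V$ and $r',s'$ on $W$. Then $\rank D_j=rs'+sr'$, which equals the right-hand side of \eqref{e:rank}. Suppose that $k_j=0$. Then $t_j$ has nilpotent Jordan blocks of size at most $2$. A block of size $r$ in $V$ and a block of size $s$ in $W$ contribute $rs$ to $N$ and $\min(r,s)\geq rs/2$ to $\dim\ker D_j$. Hence $\rank D_j\leq N/2$, and \eqref{e:rank} is proved.

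Now consider the linear maps
$$
H\xrightarrow{\ \alpha\ }\bigoplus_j D_j(H)\xrightarrow{\ \beta\ }H,
\qquad \alpha(f)=(D_jf)_j,\qquad \beta\bigl((f_j)_j\bigr)=\sum_jf_j.
$$
By \eqref{e:sum} we have $\beta\alpha=0$. Together with \eqref{e:rank} this gives
$$
\rank\alpha+\rank\beta\leq\sum_j\rank D_j\leq 2N-\tfrac12\,\sigma(V)\cdot\sigma(W).
$$
The kernel of $\alpha$ is $\Hom_\BI(V,W)$, so $\rank\alpha=N-\dim\Hom_\BI(V,W)$. The pairing $(h,f)\mapsto\tr(hf)$ identifies $\Hom_\F(W,V)$ with the dual of $H$, and
$$
\tr(h\,D_jf)=\tr\bigl((ht_j-t_jh)f\bigr).
$$
So the annihilator of the image of $\beta$ is $\Hom_\BI(W,V)$, and $\rank\beta=N-\dim\Hom_\BI(W,V)$. Substituting the two ranks gives the result.
\end{proof}

\begin{lem}\label{lem:shape}
Let $V$ be an irreducible $\BI$-module of type $k$.
\begin{enumerate}
\item If $\dim V$ is even, then $\sigma(V)$ has exactly one nonzero entry, and this entry is $\pm2$.
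\item If $\dim V$ is odd, then $\sigma_j(V)=\pm1$ whenever $k_j\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Proposition \ref{prop:ineq} with $W=V$ and Schur's lemma give $0<\sum_j\sigma_j(V)^2\leq4$. In (i) every $\sigma_j(V)$ is even. In (ii) $\sigma_j(V)$ is odd whenever $k_j\neq0$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $V$ and $W$ be $\BI$-modules of type $k$, with $V$ irreducible. If each $t_j$ has the same trace on $V$ and on $W$, then $V\cong W$.
\end{lem}
\begin{proof}
We have $\sigma(V)=\sigma(W)\neq0$, and $\dim V=\dim W$ by \eqref{e:dim}. By Proposition \ref{prop:ineq} there is a nonzero homomorphism $V\to W$ or $W\to V$. As $V$ is irreducible, it is injective in the first case and surjective in the second. In either case it is an isomorphism.
\end{proof}

\begin{prop}\label{prop:iso}
Suppose that $k$ is $n$-admissible and that $M_n(k)$ is irreducible.
\begin{enumerate}
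\item If $n$ is even, then $M_n(k)\cong M_n(k_0,\pm k_1,\pm k_2,\pm k_3)$ for every choice of signs.
\item If $n$ is odd and $g\in\{\pm1\}^2$, then $M_n(k)^g\cong M_n(k^g)$, where $k^g$ is obtained by permuting the $k_j$ as $g$ permutes the $t_j$.
\end{enumerate}
\end{prop}
\begin{proof}
In each case the new quadruple is $n$-admissible. By Proposition \ref{prop:M} the two modules have the same type and the same traces of the $t_j$. Apply Lemma \ref{lem:rigid}.
\end{proof}

\section{The conditions for the irreducibility of $M_n(k)$}\label{s:irr}

\begin{thm}\label{thm:irr}
Let $k$ be $n$-admissible.
\begin{enumerate}
\item For even $n$, the $\BI$-module $M_n(k)$ is irreducible if and only if
$$
k_0\pm k_1\pm k_2\pm k_3\neq-m\qquad\text{for all signs and all odd $m$ with $0<m<n$}.
$$
\item For odd $n$, the $\BI$-module $M_n(k)$ is irreducible if and only if
$$
2k_j\neq-m\qquad\text{for all $j$ and all even $m$ with $0<m<n$}.
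$$
\end{enumerate}
\end{thm}
\begin{proof}
Write $M=M_n(k)$.

$(\Rightarrow)$: Let $0<m<n$. If $\varphi_m=0$ then $v_m,\ldots,v_{n-1}$ span a proper submodule, by Table \ref{t:action}. So the irreducibility of $M$ forces $\varphi_m\neq0$. By \eqref{e:pphi} this implies that
$$
k_0+k_1+k_2+k_3\neq-m\quad\text{($m$ odd)},\qquad\qquad 2k_0\neq-m\quad\text{($m$ even)}.
$$
The modules in Proposition \ref{prop:iso} are irreducible too, so the same conclusion holds for their quadruples. For even $n$ this supplies all the signs, and for odd $n$ it supplies all the indices $j$.

$(\Leftarrow)$: Suppose that $M$ is reducible; we show that the stated condition fails. Since $\sigma(M)\cdot\sigma(M)>0$, some composition factor $U$ of $M$ satisfies $\sigma(U)\cdot\sigma(M)>0$. Put $m=\dim U$, so that $0<m<n$. We apply Lemma \ref{lem:shape} and \eqref{e:dim} to $U$.

Let $n$ be even. By \eqref{e:traces} we have $\sigma(M)=(2,0,0,0)$, so $\sigma_0(U)>0$. If $m$ were even, then $\sigma(U)=(2,0,0,0)$ and $-m=2k_0=-n$, a contradiction. Hence $m$ is odd, $\sigma_0(U)=1$, and $-m=k_0\pm k_1\pm k_2\pm k_3$ for some signs.

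Let $n$ be odd. By \eqref{e:traces} we have $\sigma_j(M)=1$ whenever $k_j\neq0$, so $\sum_j\sigma_j(U)>0$. If $m$ is even, then the nonzero entry $\sigma_j(U)$ equals $2$, and $2k_j=-m$. If $m$ is odd, then the nonzero entries of $\sigma(U)$ are $\pm1$. There are at most four of them and their sum is positive, so at most one equals $-1$. If none did, then $-m=\sum_jk_j=-n$, a contradiction. Hence $\sigma_j(U)=-1$ for exactly one $j$, and $-m=-n-2k_j$. Thus $2k_j=-(n-m)$, where $n-m$ is even and $0<n-m<n$.
\end{proof}

\section{Proofs of Theorems \ref{thm:even} and \ref{thm:odd}}\label{s:proof}

Throughout this section $(a,b,c)$ and $k$ correspond under the bijection \eqref{e:k}.

\begin{proof}[Proof of Theorem \ref{thm:even}]
The set excluded in the definition of $\mathbf{EP}_d$ is $\{\frac n2-m\mid m=1,3,\ldots,n-1\}$, which is closed under negation. So $(a,b,c)\in\mathbf{EP}_d$ if and only if none of the eight numbers $\pm a\pm b\pm c$ lies in this set. Hence $\{\pm1\}^3$ acts on $\mathbf{EP}_d$, and by Theorem \ref{thm:irr}(i) the module $E_d(a,b,c)$ is irreducible exactly when $(a,b,c)\in\mathbf{EP}_d$. By Proposition \ref{prop:iso}(i) the map in the theorem is well defined.

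By \eqref{e:traces}, the only $t_j$ with nonzero trace on $E_d(a,b,c)^g$ is the one with $t_j^g=t_0$. So the isomorphism class of this module determines $g$. It then determines $a^2,b^2,c^2$, which are the scalars by which $t_1^2,t_2^2,t_3^2$ act on $E_d(a,b,c)$. Hence the map is injective.

Let $V$ be an irreducible $\BI$-module of dimension $n$. By Lemma \ref{lem:shape}(i) exactly one $t_j$ has nonzero trace on $V$. Choose $g$ so that $t_0$ has nonzero trace on $V^g$. Choose $k$ so that $V^g$ has type $k$, with the sign of $k_0$ such that $\sigma(V^g)=(2,0,0,0)$. By \eqref{e:dim} the quadruple $k$ is $n$-admissible. By \eqref{e:traces} and Lemma \ref{lem:rigid} we have $V^g\cong M_n(k)=E_d(a,b,c)$. This module is irreducible, so $(a,b,c)\in\mathbf{EP}_d$. Since $g^2=1$ we have $V\cong E_d(a,b,c)^g$. Hence the map is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
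The four numbers in the definition of $\mathbf{OP}_d$ are the numbers $2k_j+\frac n2$. By Theorem \ref{thm:irr}(ii) the module $O_d(a,b,c)$ is therefore irreducible exactly when $(a,b,c)\in\mathbf{OP}_d$. By \eqref{e:traces} its isomorphism class determines $k$, and hence $(a,b,c)$. So the map in the theorem is well defined and injective.

Let $V$ be an irreducible $\BI$-module of dimension $n$. Choose $k$ so that $V$ has type $k$, with the signs of the $k_j$ such that every $\sigma_j(V)\geq0$. By Lemma \ref{lem:shape}(ii) the trace of each $t_j$ on $V$ is $k_j$. By \eqref{e:dim} the quadruple $k$ is $n$-admissible. By \eqref{e:traces} and Lemma \ref{lem:rigid} we have $V\cong M_n(k)=O_d(a,b,c)$. This module is irreducible, so $(a,b,c)\in\mathbf{OP}_d$. Hence the map is surjective.
\end{proof}

\end{document}
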